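\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Sharp Range of Weights for Hardy Spaces of Quasiconformal Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the averaged derivative characterizes the quasiconformal mappings of $\Bn$ in the weighted Hardy space $H^p_\alpha$, $\alpha>1-n$, if and only if $\alpha\ge-(n-1)p/n$. We also estimate how the range grows when the dilatation is prescribed.
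\end{abstract}

\section{Introduction}

Consider a quasiconformal mapping $f:\Bn\to\R^n$, $n\ge2$, and its maximum modulus $M(r,f)=\max_{|x|=r}|f(x)|$. The definitions that we use are collected in Section 2. The study of such mappings in the Hardy spaces $H^p$ goes back to Zinsmeister \cite{Z}. Astala and Koskela \cite{AK} proved that membership in $H^p$ can be read off from $M(r,f)$, and also from the averaged derivative $a_f$. For univalent functions, see \cite{BGP} and, with weights, \cite{PR}.

Benedict, Koskela and Li \cite{BKL} defined the weighted Hardy space $H^p_\alpha$ by condition \eqref{c1} below. For $\alpha>-1$ they proved that \eqref{c1}, \eqref{c2} and \eqref{c3} are equivalent. They obtained the derivative characterization \eqref{c4} under the additional assumption that $\alpha\ge0$ or $p\ge n$. In the plane, this characterization has since been applied to Bergman spaces, which correspond to $\alpha>0$, in \cite{KLP}, and in \cite{GKLS} weighted Hardy spaces are defined through the averaged derivative. The case $\alpha<0$, $p<n$ was not settled in \cite{BKL}.

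No quasiconformal mapping satisfies \eqref{c1} when $\alpha\le1-n$. Our main result covers all other values of the parameters.

\begin{theorem}\label{main}
Let $0<p<\infty$ and $1-n<\alpha<\infty$. For a quasiconformal mapping $f:\Bn\to\R^n$, the three conditions
\begin{gather}
\|f\|^p_{H^p_\alpha}:=\int_0^1(1-r)^{n-2+\alpha}M(r,f)^p\,dr<\infty,\label{c1}\\
\int_0^1(1-r)^{n-2+\alpha}\int_{B(0,r)}|f|^{p-n}|Df|^n\,dx\,dr<\infty,\label{c2}\\
\int_0^1(1-r)^{n-2+\alpha}\Big(\int_{B(0,r)}|Df|^n\,dx\Big)^{p/n}dr<\infty\label{c3}
\end{gather}
are equivalent, and they follow from
\begin{equation}\label{c4}
\int_{\Bn}a_f(x)^p(1-|x|)^{p-1+\alpha}\,dx<\infty.
\end{equation}
If
\begin{equation}\label{range}
\alpha\ge-\frac{n-1}{n}\,p,
\end{equation}
then all four conditions are equivalent. If \eqref{range} fails, then there is a bounded quasiconformal mapping which satisfies \eqref{c1}--\eqref{c3} but not \eqref{c4}.
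\end{theorem}

In particular, the additional assumption in \cite{BKL} can be dropped for all $\alpha>-1$ exactly when $p\ge n/(n-1)$.

The endpoint belongs to \eqref{range} because, for each fixed dilatation, the characterization persists somewhat beyond it. To quantify this, let $\alpha_K(p)$ be the infimum of the numbers $\alpha_0\ge1-n$ such that \eqref{c1} implies \eqref{c4} for every $K$-quasiconformal $f$ and every $\alpha>\alpha_0$.

\begin{theorem}\label{dil}
There are positive constants $c,C,K_0$, depending only on $n$, such that the following statements hold for $0<p<n$.
\begin{enumerate}
\item[\rm(i)] For every $K\ge1$,
$$\alpha_K(p)\le-\frac{n-1}{n}\,p-cp\min\{n-p,1/K\}.$$
\item[\rm(ii)] For every $K\ge K_0$,
$$c\le\frac{n-1+\alpha_K(p)}{\min\{n-p,\ K^{1/(n-1)}(n-p)^{n/(n-1)}\}}\le C.$$
The upper bound holds for every $K\ge1$.
\item[\rm(iii)] If $n=2$ and $K\ge K_0$, then $\alpha_K(p)\ge-p/2-Cp\min\{2-p,1/K\}$.
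\end{enumerate}
\end{theorem}

Thus (ii) gives the correct order, jointly in $K$ and $p$, in every dimension, and the gain in (i) has the correct order in the plane. We do not determine the exact value of $\alpha_K(p)$, nor whether the gain in (i) has the correct order for $n\ge3$.

The maximal function characterizations in \cite{BKL} require $\alpha\ge0$. One of our lemmas yields a substitute for negative $\alpha$, in which Hausdorff content takes the place of surface measure. We write $f^*(\omega)=\sup_{0<r<1}|f(r\omega)|$, and $f(\omega)$ for the radial limit where it exists.

\begin{theorem}\label{bdry}
Let $f:\Bn\to\R^n$ be quasiconformal, $0<p<\infty$ and $1-n<\alpha\le0$. Let $\phi(\omega)$ denote either $f^*(\omega)$ or $|f(\omega)|$. Then \eqref{c1} holds if and only if
\begin{equation}\label{c5}
\int_0^\infty\lambda^{p-1}\HH^{n-1+\alpha}_\infty(\{\omega\in\Sn:\phi(\omega)>\lambda\})\,d\lambda<\infty.
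\end{equation}
\end{theorem}

The implication from \eqref{c1} to \eqref{c4} for $\alpha\ge0$ rests on Carleson measures in \cite{AK} and \cite{BKL}. We instead split the ball according to the size of $|f|$, and use on each piece an estimate of Jones--Makarov type, Lemma \ref{key}. For bounded conformal mappings of the disk, the upper bound in Theorem \ref{dil}(ii) is due to Jones and Makarov \cite{JM}. The idea of using exponential integrability of a Marcinkiewicz-type integral comes from their work and from \cite{SS}, and we prove this integrability by the duality argument of \cite{Bo}. Related sharp results in space, on the size of the boundary, can be found in \cite{KR}, \cite{NU} and \cite{KK}. Our examples are based on three classical constructions: the Cantor sets of Gehring and V\"ais\"al\"a \cite{GV}, trees of tubes (compare \cite{V2}), and Ces\`aro's variant of the von Koch curve.

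\section{Background and Preliminaries}

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Unless we say otherwise, constants depend only on $n$, $K$ and the exponents involved. Throughout,
$$\beta=n-1+\alpha>0.$$

\subsection{Balls, Shadows and Content}

For $x\in\Bn$ put
$$\delta(x)=1-|x|,\qquad B_x=B(x,\delta(x)/2),\qquad \Delta_x=\Sn\cap B(x,3\delta(x)).$$
The measure $d\tau=\delta^{-n}dx$ satisfies $\tau(B_x)\approx1$, with constants depending only on $n$. The Hausdorff content $\HH^s_\infty(F)$ is the infimum of $\sum r_i^s$ over the countable covers of $F$ by balls of radii $r_i$. If $0<s\le n-1$, then $\sum r_i^{n-1}\le(\sum r_i^s)^{(n-1)/s}$. Hence the surface measure of a measurable set $F\subset\Sn$ satisfies
\begin{equation}\label{content}
\sigma(F)^{s/(n-1)}\lesssim\HH^s_\infty(F).
\end{equation}

\subsection{Quasiconformal Mappings}

A homeomorphism $f$ between domains in $\R^n$ is $K$-quasiconformal if $f\in W^{1,n}_{loc}$ and $|Df|^n\le KJ_f$ almost everywhere. Such mappings obey the change of variables formula; see \cite{V1}. If $f$ is defined on $\Bn$, then $f(\Bn)\ne\R^n$, and we set
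$$d(x)=\dist(f(x),\partial f(\Bn)),\qquad a_f(x)=\exp\Big(\frac1{n|B_x|}\int_{B_x}\log J_f\,dy\Big).$$
We need three known facts. The first comes from \cite{AG} and \cite[Lemma 2.1]{AK}, and the second is a case of \cite[Lemma 2.5]{AK}. Both are also recorded in \cite[Section 2]{BKL}. The third is \cite[Lemma 4.2]{AK} and is used only for Theorem \ref{bdry}. In all three, $f:\Bn\to\R^n$ is $K$-quasiconformal.

\begin{lemma}\label{koebe}
For $x\in\Bn$ and $z\in\overline{B_x}$ we have $a_f(x)\delta(x)\approx d(x)\approx d(z)$ and
$$B(f(x),d(x)/C)\subset f(B_x)\subset B(f(x),Cd(x)).$$
The constants depend only on $n$ and $K$.
\end{lemma}

\begin{lemma}\label{swap}
Let $0<q\le n$, and let $u>0$ be measurable, with $u(z)\approx u(x)$ whenever $z\in B_x$. Then
$$\int_{\Bn}a_f^q\,u\,dx\approx\int_{\Bn}|Df|^qu\,dx.$$
\end{lemma}

\begin{lemma}\label{shadow}
Suppose that $f$ omits $0$. Then the radial limits, which exist almost everywhere, satisfy
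$$\sigma(\{\omega\in\Delta_x:|f(\omega)|<|f(x)|/\Lambda\})\le C(n,K)(\log\Lambda)^{1-n}\sigma(\Delta_x)$$
for all $x\in\Bn$ and $\Lambda>1$.
\end{lemma}

By Lemma \ref{koebe}, the integral in \eqref{c4} is comparable to
$$\mathcal E(f)=\int_{\Bn}d(x)^p\delta(x)^\beta\,d\tau(x).$$

\subsection{Maximum Modulus and Maximal Functions}

Since $f$ is open, $M(r)=M(r,f)$ is continuous and strictly increasing. Let $h(\lambda)$ be the length of the interval $\{r\in(0,1):M(r)>\lambda\}$. Fubini's theorem gives
\begin{equation}\label{cav}
\|f\|^p_{H^p_\alpha}=\frac p\beta\int_0^\infty\lambda^{p-1}h(\lambda)^\beta\,d\lambda.
\end{equation}
Conditions \eqref{c1}, \eqref{c4} and \eqref{c5} are unaffected by adding a constant to $f$. If $f(0)=0$, then Lemma \ref{koebe} and the triangle inequality give
\begin{equation}\label{norm}
d(0)\approx M(1/2),\qquad d(x)\le d(0)+|f(x)|.
\end{equation}

The Hardy--Littlewood maximal operator $\MM$ on $\R^n$ satisfies
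\begin{equation}\label{HL}
\|\MM\varphi\|_{q'}\le C(n)\,q\,\|\varphi\|_{q'},\qquad 1\le q<\infty,\quad \frac1q+\frac1{q'}=1;
\end{equation}
see \cite[Chapter I]{St}. Summing over dyadic annuli, we also have, for $\varphi\ge0$,
\begin{equation}\label{riesz}
\int_{B(w,R)}\frac{\varphi(y)}{|y-w|}\,dy\le C(n)R^{n-1}\MM\varphi(w).
\end{equation}

\subsection{Self-Similar Mappings}

Our examples are glued together from similar pieces. The next lemma will show that they are injective.

\begin{lemma}\label{glue}
Let $F$ be a nonconstant locally Lipschitz mapping of a domain $G\subset\R^n$ into $\R^n$, with $|DF|^n\le KJ_F$ almost everywhere. If almost every point of $\R^n$ has at most one preimage, then $F$ is $K$-quasiconformal.
\end{lemma}

\begin{proof}
The mapping is quasiregular, and hence open by Reshetnyak's theorem \cite[Chapter I]{Ri}. If two points had the same image, the images of disjoint neighborhoods of these points would share a nonempty open set. This is excluded.
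\end{proof}

Given mappings $S_i$ and a word $w=i_1\dots i_k$ of length $|w|=k\geq0$, we write $S_w=S_{i_1}\circ\dots\circ S_{i_k}$. Let $\Pi=\{x_n=0\}$.

\begin{lemma}\label{crit}
Let $0<p\le n$. Let $G$ be a bounded convex domain disjoint from $\Pi$, and let $F:G\to\R^n$ be bounded and $K$-quasiconformal. Let $S_1,\dots,S_N$ be similarities of ratio $r$ with $S_iG\subset G$ and $S_i\Pi=\Pi$, and let $T_1,\dots,T_N$ be similarities of ratio $\rho$. Suppose that $D\subset G$ is a closed ball and that $\WW$ is a set containing at least $\nu^k$ words of each length $k$, such that the balls $S_wD$, $w\in\WW$, are disjoint and
$$F\circ S_w=T_w\circ F\quad\text{on }D,\qquad w\in\WW.$$
If $\nu\rho^pr^\beta\ge1$, then \eqref{c4} fails for some bounded $C(G)K$-quasiconformal mapping of $\Bn$.
\end{lemma}

\begin{proof}
Let $f$ be the composition of $F$ with a sense-preserving bi-Lipschitz mapping of $\Bn$ onto $G$. By Lemma \ref{swap}, it suffices to show that
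$$\int_G|DF|^p\dist(x,\partial G)^{p+\beta-n}\,dx=\infty.$$
Let $w\in\WW$ and $|w|=k$. For $x\in S_wD$ we have
$$r^k\dist(D,\partial G)\le\dist(x,\partial G)\le\dist(x,\Pi)\le Cr^k$$
and $|DF(x)|=(\rho/r)^k|DF(S_w^{-1}x)|$. So $S_wD$ contributes at least $c(\rho^pr^\beta)^k$, where $c>0$ does not depend on $w$. The sum over $\WW$ diverges.
\end{proof}

\section{Proof of Theorem \ref{main}}

In the lemmas of this section, $f:\Bn\to\R^n$ is $K$-quasiconformal. We first treat the implications that need no restriction beyond $\beta>0$.

\begin{lemma}\label{easy}
Conditions \eqref{c1}--\eqref{c3} are equivalent and follow from \eqref{c4}. If $p\ge n$, they imply \eqref{c4}.
\end{lemma}

\begin{proof}
For $k\ge0$ put $r_k=1-2^{-k}$, $\Omega_k=f(B(0,r_k))$ and
$$M_k=M(r_k),\quad D_k=\max_{|x|=r_k}d(x),\quad V_k=|\Omega_k|^{1/n},\quad I_k=\int_{\Omega_k}|y|^{p-n}dy.$$
By monotonicity and a change of variables, \eqref{c1}, \eqref{c2} and \eqref{c3} mean that the series $\sum2^{-k\beta}M_k^p$, $\sum2^{-k\beta}I_k$ and $\sum2^{-k\beta}V_k^p$, respectively, converge. Since $V_k\lesssim M_k$ and $I_k\lesssim M_k^p$, condition \eqref{c1} implies the other two.

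Every point of modulus $r_{k+1}$ lies on $\partial B_x$ for some $x$ with $|x|=r_k$, and all these balls lie in $B(0,r_{k+1})$. Lemma \ref{koebe} therefore gives $M_{k+1}\le M_k+CD_k$ and $D_k\lesssim V_{k+1}$. Moreover,
$$\Big(\sum_{i<k}D_i\Big)^p\lesssim\max_{i<k}2^{(k-i)\beta/2}D_i^p\le\sum_{i<k}2^{(k-i)\beta/2}D_i^p.$$
Multiplying by $2^{-k\beta}$ and summing, we get, uniformly in $N$,
\begin{equation}\label{hardy}
\sum_{k=0}^N2^{-k\beta}M_k^p\lesssim M_0^p+\sum_{k=0}^{N-1}2^{-k\beta}D_k^p\lesssim M_0^p+\sum_{k=1}^N2^{-k\beta}V_k^p.
\end{equation}
Thus \eqref{c3} implies \eqref{c1}. Next choose $z_k$ with $|z_k|=r_k$ and $d(z_k)=D_k$. No point lies in more than two of the balls $B_{z_k}$, so $\sum2^{-k\beta}D_k^p\lesssim\mathcal E(f)$. Thus \eqref{c4} implies \eqref{c1}.

If $p\ge n$, then $V_k^p\lesssim I_k$, because among sets of given measure the ball centered at $0$ minimizes the integral of $|y|^{p-n}$. If $p<n$, then $V_k^n\le M_k^{n-p}I_k$, and Young's inequality gives $V_k^p\le\eta M_k^p+C_\eta I_k$ for every $\eta>0$. We insert these bounds into \eqref{hardy} and, in the second case, absorb the finite sum with the small factor $\eta$ into the left side. It follows that \eqref{c2} implies \eqref{c1}.

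Finally, let $p\ge n$ and $f(0)=0$. Lemma \ref{swap} and \eqref{norm} give
$$\mathcal E(f)\approx\int_{\Bn}d^{\,p-n}\delta^\beta J_f\,dx\lesssim\sum_{k\ge1}2^{-k\beta}M_k^{p-n}V_k^n\lesssim\sum_{k\ge1}2^{-k\beta}M_k^p.$$
So \eqref{c1} implies \eqref{c4} in this case.
\end{proof}

For $p<n$ we interpolate between two estimates. The first one limits the set of directions in which $f$ becomes large.

\begin{lemma}\label{level}
Let $f(0)=0$, $\lambda\ge M(1/2)$ and $0<s\le n-1$. Then
$$\HH^s_\infty(\{f^*>2\lambda\})\lesssim h(\lambda)^s.$$
\end{lemma}

\begin{proof}
We may assume that $h=h(\lambda)>0$, since the set is empty otherwise. Let $f^*(\omega)>2\lambda$ and put $x_k=(1-2^{-k}h)\omega$. We have $|f|\le\lambda$ on $[0,x_0]$. Hence the first point of the radius at which $|f|=2\lambda$ lies in $(x_m,x_{m+1}]$ for some $m\ge0$. As $[x_k,x_{k+1}]\subset\overline{B_{x_k}}$, Lemma \ref{koebe} yields $\lambda\lesssim\sum_{k=0}^md(x_k)$. Consequently $d(x_k)\gtrsim2^{-ks/n}\lambda$ for some $k\le m$. Denote this point $x_k$ by $x_\omega$. Since $|f(x_\omega)|\le2\lambda$, Lemma \ref{koebe} and \eqref{norm} give
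$$f(B_{x_\omega})\subset B(0,C\lambda),\qquad|f(B_{x_\omega})|\gtrsim\lambda^n(\delta(x_\omega)/h)^s.$$
From the balls $B(\omega,2\delta(x_\omega))\supset B_{x_\omega}$ select disjoint ones, with centers $\omega_i$, whose fivefold dilates cover $\{f^*>2\lambda\}$. The sets $f(B_{x_{\omega_i}})$ are disjoint, and so
$$\sum_i\delta(x_{\omega_i})^s\lesssim h^s\lambda^{-n}|B(0,C\lambda)|\lesssim h^s.$$
This proves the lemma.
\end{proof}

The second estimate is the main step. What matters is that the exponent $b(t)$ in it is $o(t)$ as $t\to0$.

\begin{lemma}\label{key}
There is a constant $A=A(n)$ with the following property. Let $t,\lambda,L>0$ and $0<h\le1$, and put
\begin{equation}\label{bt}
b(t)=AK^{1/(n-1)}t^{n/(n-1)}.
\end{equation}
Let $E\subset\Bn$ be measurable. Suppose that each $x\in E$ satisfies $\delta(x)<h$, $|f(x)|\le L\lambda$ and
\begin{equation}\label{far}
|f(z)-f(x)|\ge\lambda\quad\text{for all }z\in B_{(1-h)x/|x|}.
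\end{equation}
Then
$$\int_Ed(x)^{-t}\Big(\frac{\delta(x)}h\Big)^{b(t)}J_f(x)\,dx\le C(n,K,t,L)\,\lambda^{n-t}.$$
\end{lemma}

\begin{proof}
In this proof $C_1,C_2,C_3$ depend only on $n$. Put $V=B(0,(L+1)\lambda)$, $U=f^{-1}(V)$ and $g=\delta|Df|$. For a number $\eps>0$ to be chosen below, define
$$\Phi(y)=\int_U\frac{g(z)}{|f(z)-y|}\,\chi_{\{|f(z)-y|<g(z)/\eps\}}\,d\tau(z),\qquad y\in\R^n.$$

We first show that, for $x\in E$,
\begin{equation}\label{point}
\log\frac\lambda{d(x)}\le C(n,K)+C_2\eps\Big(1+\log\frac h{\delta(x)}\Big)+C_1\Phi(f(x)).
\end{equation}
Let $y=f(x)$, $x_k=(1-2^{-k}h)x/|x|$ and $B^k=B_{x_k}$. Choose $m\ge0$ with $2^{-m-1}h<\delta(x)\le2^{-m}h$, so that $x\in B^m$. Consider the function
$$u(z)=\log\min\{\lambda,\ |f(z)-y|+d(x)\}.$$
It belongs to $W^{1,n}_{loc}(\Bn)$, and $|\nabla u|\le\chi_U|Df|/|f-y|$ almost everywhere. By \eqref{far}, $u=\log\lambda$ on $B^0$. By Lemma \ref{koebe}, $u\le\log d(x)+C(n,K)$ on $B^m$. The intersection $B^k\cap B^{k+1}$ has measure comparable to that of either ball, so the Poincar\'e inequality bounds the difference of the averages:
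$$|u_{B^k}-u_{B^{k+1}}|\le C(n)\int_{B^k\cup B^{k+1}}\delta|\nabla u|\,d\tau.$$
No point lies in more than two of the balls. Summing over $k<m$ and writing $\Gamma=B^0\cup\dots\cup B^m$, we get
$$\log\frac\lambda{d(x)}\le C(n,K)+C_1\int_{\Gamma\cap U}\frac{g(z)}{|f(z)-y|}\,d\tau(z).$$
The set where the integrand is at most $\eps$ contributes at most $\eps\tau(\Gamma)\le C(n)\eps(m+1)$ to the integral. The rest contributes at most $\Phi(y)$. This proves \eqref{point}.

Next we show that $\Phi$ is exponentially integrable. Let $q\ge1$ and $\varphi\ge0$. Since $g^nd\tau=|Df|^ndz$, Fubini's theorem, \eqref{riesz} and \eqref{HL} give
\begin{align*}
\int_{\R^n}\Phi\varphi\,dy&\le C(n)\eps^{1-n}\int_U|Df(z)|^n\MM\varphi(f(z))\,dz\\
&\le C(n)K\eps^{1-n}\int_V\MM\varphi\,dy\le C_3\,qK\eps^{1-n}|V|^{1/q}\|\varphi\|_{q'}.
\end{align*}
By duality, $\|\Phi\|_q\le C_3qK\eps^{1-n}|V|^{1/q}$. Now choose $\eps=(2eC_1C_3Kt)^{1/(n-1)}$. Using $q^q\le e^qq!$ for integers $q\geq1$, we find
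\begin{equation}\label{expint}
\int_Ve^{C_1t\Phi}\,dy\le|V|\Big(1+\sum_{q=1}^\infty\frac{q^q}{(2e)^qq!}\Big)\le2|V|.
\end{equation}

The number $C_2\eps t$ has the form \eqref{bt}, and this defines $A$. Multiplying \eqref{point} by $t$ and exponentiating, we obtain
$$\Big(\frac\lambda{d(x)}\Big)^t\Big(\frac{\delta(x)}h\Big)^{b(t)}\le C(n,K,t)\,e^{C_1t\Phi(f(x))},\qquad x\in E.$$
Integrate this against $J_f\,dx$. Since $f(E)\subset V$, the claim follows from \eqref{expint}.
\end{proof}

We now combine the two estimates.

\begin{lemma}\label{suff}
Let $f(0)=0$, $0<p<n$ and $0<t\le n-p$. If
\begin{equation}\label{cond}
\alpha>-p\,\frac{n-1-b(t)}{n-t},
\end{equation}
then $\mathcal E(f)\lesssim\|f\|^p_{H^p_\alpha}$.
\end{lemma}

\begin{proof}
Put $\theta=p/(n-t)\in(0,1]$ and $b=b(t)$. Condition \eqref{cond} says that $\beta>\theta b+(1-\theta)(n-1)$. Fix $b'>n-1$ with $\beta\ge\theta b+(1-\theta)b'$. Set $v=\delta^nd^{-t}J_f$. Lemma \ref{swap}, with $q=n\theta$ and $u=\delta^{n\theta+\beta-n}d^{-t\theta}$, shows that
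\begin{equation}\label{Ev}
\mathcal E(f)\approx\int_{\Bn}v^\theta\delta^\beta\,d\tau.
\end{equation}
For $j\ge0$ let
$$\lambda_j=2^jM(1/2),\qquad h_j=h(\lambda_j)\le h_0=1/2,\qquad E_j=\{2\lambda_j<|f|\le4\lambda_j\}.$$
Together with $E_*=\{|f|\le2\lambda_0\}$, the sets $E_j$ cover $\Bn$.

Suppose that $E_j\ne\emptyset$. Then $\delta<h_j$ on $E_j$. For every $\omega\in\Sn$, the ball $B_{(1-2h_j)\omega}$ lies in $B(0,1-h_j)$, where $|f|\le\lambda_j$. So Lemma \ref{key} applies with $h=2h_j$, $\lambda=\lambda_j$ and $L=4$, and gives
\begin{equation}\label{one}
\int_{E_j}v\,(\delta/h_j)^b\,d\tau\lesssim\lambda_j^{n-t}.
\end{equation}
By Lemma \ref{level} and \eqref{content} with $s=n-1$, the radial projection of $E_j$ has surface measure at most $Ch_j^{n-1}$. Polar coordinates yield
\begin{equation}\label{two}
\int_{E_j}(\delta/h_j)^{b'}d\tau\lesssim h_j^{n-1-b'}\int_0^{h_j}s^{b'-n}\,ds\lesssim1.
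\end{equation}
Since $\delta/h_j\le1$ on $E_j$, H\"older's inequality (or \eqref{one} alone, if $\theta=1$) gives
\begin{equation}\label{three}
\int_{E_j}v^\theta\delta^\beta\,d\tau\lesssim\lambda_j^ph_j^\beta.
\end{equation}

We claim that \eqref{one} and \eqref{two} also hold with $E_*,\lambda_0,1$ in place of $E_j,\lambda_j,h_j$. For \eqref{two} this follows from $b'>n-1$. On $B(0,3/4)$, Lemma \ref{koebe} gives $d\approx\lambda_0$ and $|f|\lesssim\lambda_0$, so the integral of $v\,d\tau=d^{-t}J_f\,dx$ over this ball is at most $C\lambda_0^{n-t}$. If $|x|\ge3/4$ and $|z|<1/2$, then $x\notin B_z$, and therefore $|f(x)-f(z)|\gtrsim d(z)\approx\lambda_0$. Hence Lemma \ref{key} applies to $E_*\setminus B(0,3/4)$ with $h=1$, $\lambda\approx\lambda_0$ and $L=L(n,K)$. This proves the claim.

Thus $E_*$ contributes at most $C\lambda_0^p\approx\lambda_0^ph_0^\beta$ to \eqref{Ev}. As $h(\lambda)$ is nonincreasing, \eqref{three} and \eqref{cav} give
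$$\mathcal E(f)\lesssim\sum_{j\ge0}\lambda_j^ph_j^\beta\lesssim\sum_{j\ge0}\int_{\lambda_j/2}^{\lambda_j}\lambda^{p-1}h(\lambda)^\beta\,d\lambda\lesssim\|f\|^p_{H^p_\alpha},$$
as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $p\ge n$, then \eqref{range} is automatic and Lemma \ref{easy} gives the theorem. Let $p<n$. By Lemma \ref{easy}, it remains to decide when \eqref{c1} implies \eqref{c4}.

{\bf Case 1.} Suppose that \eqref{range} holds. Take $t=\min\{n-p,(4A)^{1-n}/K\}$. Then $b(t)\le t/4$, and since $n\ge2$,
$$\frac{n-1-b(t)}{n-t}-\frac{n-1}n\ge\frac{t(3n/4-1)}{n(n-t)}\ge\frac t{4n}.$$
By Lemma \ref{suff}, applied to $f-f(0)$, condition \eqref{c1} implies \eqref{c4} whenever
\begin{equation}\label{gain}
\alpha>-\frac{n-1}n\,p-\frac p{4n}\min\Big\{n-p,\frac{(4A)^{1-n}}K\Big\}.
\end{equation}
This includes \eqref{range}.

{\bf Case 2.} Suppose that \eqref{range} fails, that is, $1-p/n-\beta/(n-1)>0$. Let $N\ge2$, $r=cN^{-1/(n-1)}$ and $\rho=cN^{-1/n}$, with a small $c=c(n)$. Using cubical grids in $\Pi$ and in $\R^n$, choose similarities
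$$S_ix=\xi_i+rx,\quad\xi_i\in\Pi,\qquad T_ix=\eta_i+\rho x,\qquad i=1,\dots,N,$$
so that the balls $S_i\overline{\Bn}$ are disjoint subsets of $\Bn$, and likewise the balls $T_i\overline{\Bn}$. There is a sense-preserving diffeomorphism $\psi$ of $\overline{\Bn}$ which is the identity near $\Sn$ and equals $T_i\circ S_i^{-1}$ on each $S_i\overline{\Bn}$. Indeed, since $n\ge2$, we can shrink the balls, slide them to their new centers without collisions, expand them, and extend this isotopy to $\Bn$ with compact support.

Let $G=\Bn\cap\{x_n>0\}$ and $X=\overline{\Bn}\setminus\bigcup_iS_i\Bn$. The sets $S_wX$ cover $G$, and a compact subset of $G$ meets only finitely many of them. Define $F=T_w\circ\psi\circ S_w^{-1}$ on $G\cap S_wX$. These definitions agree on the common spheres, and the images of the pieces have disjoint interiors. By Lemma \ref{glue}, $F:G\to\Bn$ is quasiconformal, with dilatation at most that of $\psi$. For large $N$,
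$$N\rho^pr^\beta=c^{p+\beta}N^{1-p/n-\beta/(n-1)}\ge1.$$
Apply Lemma \ref{crit} with $\nu=N$, the set of all words, and a ball $D$ in the interior of $G\cap X$. We obtain a bounded quasiconformal mapping for which \eqref{c4} fails. It satisfies \eqref{c1} because it is bounded and $\beta>0$.
\end{proof}

\section{Proofs of Theorems \ref{dil} and \ref{bdry}}

We need two examples with controlled dilatation. In the next two lemmas and their proofs, all constants depend only on $n$. The first example is a tree of thin tubes which almost fills a box.

\begin{lemma}\label{tubes}
There are $c,K_0>0$ with the following property. If $K\ge K_0$, $t=n-p\in(0,n)$ and
$$0<\beta\le ct\min\{1,(Kt)^{1/(n-1)}\},$$
then \eqref{c4} fails for some bounded $K$-quasiconformal mapping.
\end{lemma}

\begin{proof}
{\bf The image.} Let $\rho=2^{-1/n}$ and $R=\prod_{i=1}^n[-\rho^{i-1},\rho^{i-1}]$. Choose rotations $O_\pm$ with $O_\pm e_n=\pm e_1$ and $O_\pm e_i\in\{e_{i+1},-e_{i+1}\}$ for $i<n$. The similarities $T_\pm x=\pm e_1/2+\rho O_\pm x$ map $R$ onto its halves $R\cap\{\pm x_1\ge0\}$. For small $\eps>0$ put $Q=[-1,1]^n$ and
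$$U_\pm=\{x:\eps\le\pm x_1\le\tfrac12-\rho\eps,\ |x_i|\le\rho\eps/2\text{ for }i\ge2\},\qquad P=\eps Q\cup U_+\cup U_-.$$
Then $P\subset R$ and $\dist(P,\partial R)\ge1/4$.

Some of the copies $T_wP$ overlap, so we prune the tree. Let $\ell$ be the largest integer with $\rho^\ell>4\eps$. Call a word $u$ of length $\ell$ forbidden if $T_uR$ meets $P$. Each such box has measure $2^{-\ell}|R|$ and lies within distance $C\eps$ of the segment $[-e_1/2,e_1/2]$. So there are at most $\gamma2^\ell$ forbidden words, where $\gamma=C\eps^{n-1}$. We take $\eps$ so small that $\gamma\ell\le1/4$.

Let $\WW$ be the set of words with no forbidden block of consecutive letters, and let $2^kq_k$ be the number of such words of length $k$. Then $q_k=1$ for $k<\ell$. A word that leaves $\WW$ upon the addition of a last letter consists of a word of $\WW$ followed by a forbidden word. Hence $q_{k+1}\ge q_k-\gamma q_{k+1-\ell}$ for $k+1\ge\ell$. Since $(1-2\gamma)^\ell\ge1/2$, induction gives $q_{k+1}\ge(1-2\gamma)q_k$. Thus $\WW$ contains at least $\nu^k$ words of length $k$, where $\nu=2(1-2\gamma)$.

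Let $\WW'\supset\WW$ consist of the empty word and the words $w+$, $w-$ with $w\in\WW$. We claim that $T_wP$ and $T_{w'}P$ have disjoint interiors for distinct $w,w'\in\WW'$. If neither word is an initial part of the other, this holds already for $T_wR$ and $T_{w'}R$. So let $w'=wu$. If $|u|=1$, the hyperplanes $\{\pm x_1=\frac12-\rho\eps\}$ separate $P$ from $T_\pm P$. If $|u|\ge2$, then $T_uR$ lies on one side of $\{x_2=0\}$. Hence $|x_2|\ge\rho^{|u|}/4$ on $T_uP$, while $|x_2|\le\eps$ on $P$. If $P$ met $T_uP$, we would have $|u|>\ell$, and the first $\ell$ letters of $u$ would form a forbidden word. This is impossible for $w'\in\WW'$, and the claim follows.

{\bf The mapping.} Write $\|x\|=\max_i|x_i|$. Let $H=[-1,1]^{n-1}\times[0,1]$, let $G$ be its interior, and let $\Sigma=\{x\in H:\|x\|=1\}$. Fix a sense-preserving piecewise linear homeomorphism $\psi_0:H\to Q$ with $\psi_0(\Sigma)=[-\frac12,\frac12]^{n-1}\times\{-1\}$. Define $\Lambda\approx1/\eps$ by $\rho\eps(1+\Lambda)=\frac12-\eps$. Let $1\le a\le\Lambda$ and $L=\Lambda/a$, and put
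$$Z_\pm x=\mp e_1/2+x/4,\qquad S_\pm x=Z_\pm(e^{-L}x).$$
The closure $Y$ of $H\setminus(S_+H\cup S_-H)$ consists of two half-shells and the piecewise linear ball $X=\overline{H\setminus(Z_+H\cup Z_-H)}$. On the half-shells define
$$F(Z_\pm x)=T_\pm\big(\eps\psi_0(x/\|x\|)-\eps a(L+\log\|x\|)e_n\big),\qquad x\in H,\quad e^{-L}\le\|x\|\le1.$$
This maps them homeomorphically onto $U_\pm$. It preserves orientation, since it continues the mapping $T_\pm\circ\eps\psi_0\circ S_\pm^{-1}$ of $S_\pm H$ injectively across $S_\pm\Sigma$. For $a=1$ all singular values of the derivative are comparable to $\eps/\|x\|$. The factor $a$ is a stretching in one direction, so $|DF|^n\le Ca^{n-1}J_F$.

For $x\in\Sigma$ we have $F(Z_\pm x)/\eps=\pm e_1+\rho O_\pm(\psi_0(x)+e_n)$, which does not depend on $\eps$ or $a$. These two mappings and $\psi_0|_\Sigma$ embed three disjoint disks of $\partial X$ as three disjoint disks of $\partial Q$. They preserve the boundary orientations, and for $n=2$ also the cyclic order. By the piecewise linear disk theorem \cite[Chapter 3]{RS}, they extend to a piecewise linear homeomorphism $\partial X\to\partial Q$, and then by coning to a sense-preserving piecewise linear homeomorphism $\psi_1:X\to Q$. This homeomorphism depends only on $n$. Setting $F=\eps\psi_1$ on $X$, we obtain a homeomorphism $F:Y\to P$.

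Extend $F$ to $G$ by
$$F=T_w\circ F\circ S_w^{-1}\ \text{ on }S_wY,\ w\in\WW,\qquad F=T_w\circ\eps\psi_0\circ S_w^{-1}\ \text{ on }S_wH,\ w\in\WW'\setminus\WW.$$
The pieces form a locally finite cover of $G$, the definitions agree on the disks $S_w\Sigma$, and the images have disjoint interiors. By Lemma \ref{glue}, $F:G\to R$ is $Ca^{n-1}$-quasiconformal. The ratio of $S_\pm$ is $r=e^{-L}/4\ge e^{-3L}$. Lemma \ref{crit}, with $D$ in the interior of $X$, now gives a bounded $K_0a^{n-1}$-quasiconformal counterexample to \eqref{c4} as soon as $\nu\rho^pr^\beta\ge1$.

{\bf The parameters.} Take $\eps=c_1t^{1/(n-1)}$, with $c_1$ so small that the above applies and $1-2\gamma\ge2^{-t/(2n)}$. Then $\nu\rho^pr^\beta\ge2^{t/(2n)}e^{-3L\beta}$, which is at least $1$ for $\beta\le t\log2/(6nL)$. Finally take $a=\min\{\Lambda,(K/K_0)^{1/(n-1)}\}$. Then $K_0a^{n-1}\le K$ and $1/L=a/\Lambda\gtrsim\min\{1,(Kt)^{1/(n-1)}\}$.
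\end{proof}

\begin{lemma}\label{cesaro}
Let $n=2$ and $0<p<2$. There are absolute constants $C,\eps_0>0$ such that, if $0<\eps\le\eps_0$ and $-1<\alpha\le p\log_4(\frac12-\eps)$, then \eqref{c4} fails for some bounded $(C/\eps)$-quasiconformal mapping.
\end{lemma}

\begin{proof}
We use complex notation. Put $\rho=\frac12-\eps$ and
$$z_0=0,\quad z_1=\rho,\quad z_2=\tfrac12+i\sqrt{\tfrac14-\eps},\quad z_3=1-\rho,\quad z_4=1,\qquad v=\tfrac12-\tfrac{i\eps}4.$$
The similarities $T_jz=z_{j-1}+(z_j-z_{j-1})z$, $1\le j\le4$, have ratio $\rho$. Let $v_j=T_jv$. The configuration is symmetric about the line $\operatorname{Re}z=\frac12$, and
\begin{align*}
v_1-v&=(\tfrac12+\eps)(-\tfrac12+\tfrac{i\eps}4),& z_1-v&=-\eps+\tfrac{i\eps}4,\\
v_2-v&=-\tfrac{3\eps}8+O(\eps^2)+i(\tfrac14+O(\eps)),& z_2-v&=i(\tfrac12+O(\eps)),
\end{align*}
with real error terms. Hence, for small $\eps$, the points $v_1,z_1,v_2,z_2,v_3,z_3,v_4$ are seen from $v$ in clockwise order. The six triangles $(z_j,v,v_k)$, where $1\le j\le3$ and $k\in\{j,j+1\}$, have areas comparable to $\eps$. Let $P$ be their union.

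Let $R^+$ and $R^-$ be the triangles $(0,1,z_2)$ and $(0,1,v)$, and let $R=R^+\cup R^-$. The base angles of $R^+$ are less than $\pi/4$, and the triangle $(0,z_1,z_2)$ is similar to $R^+$. So the latter triangle contains $T_1R^+$ and $T_2R^+$ without overlap. The same holds for $T_3R^+$ and $T_4R^+$ in $(z_2,z_3,1)$. The rest of $R$ is the union of $R^-$ and the triangle $(z_1,z_2,z_3)$, and it is tiled by $P$ and the four triangles $T_jR^-$. Thus $P,T_1R,\dots,T_4R$ are subsets of $R$ with disjoint interiors. It follows that all the sets $T_wP$ have disjoint interiors.

Repeat the definitions with $z_j'=j/4$ and $v'=(1-i)/2$. This gives the similarities $S_jz=(z+j-1)/4$, points $v_j'=S_jv'$, and a union $P'$ of six triangles in the same clockwise order. The sets $S_wP'$ form a locally finite tiling of the open triangle $G=(0,1,v')$. Let $\Psi:P'\to P$ be affine on each of the six triangles and match the vertices. Then $|D\Psi|\lesssim1$ and $J_\Psi\approx\eps$.

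We adjust $\Psi$ so that its copies fit together. Let $\kappa:[0,1]\to[0,1]$ satisfy $\kappa(0)=0$ and $\kappa(4^{-m})=\rho^m$ for $m\ge0$, and be linear between consecutive points $4^{-m}$. Then $\kappa(s/4)=\rho\kappa(s)$ and $s\kappa'(s)\approx\kappa(s)$. On the triangle $(z_j',v',v_k')$ define
$$F(z_j'+s(\zeta-z_j'))=z_j+\kappa(s)(\Psi(\zeta)-z_j),\qquad\zeta\in[v',v_k'],\quad0\le s\le1.$$
This is $\Psi$ composed with a radial mapping of bounded dilatation. So $F:P'\to P$ is a homeomorphism with $|DF|^2\le(C/\eps)J_F$.

Put $F=T_w\circ F\circ S_w^{-1}$ on $S_wP'$. Since $F$ is affine on $[v',v_1']$ and $[v',v_4']$, the tiles along the two lower sides of $G$ give
$$F(sv')=\kappa(s)v,\qquad F(1+s(v'-1))=1+\kappa(s)(v-1),\qquad0<s\le1.$$
Therefore the values on each edge $[z_j',v_k']$ that come from the tiles in $S_k\overline G$ agree with those that come from $P'$. By self-similarity, $F$ is well defined and locally Lipschitz in $G$. By Lemma \ref{glue} it is $(C/\eps)$-quasiconformal. Apply Lemma \ref{crit} with $\nu=4$, $r=1/4$ and $D$ in the interior of $P'$, noting that $\nu\rho^pr^\beta=\rho^p4^{-\alpha}\ge1$.
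\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{dil}]
Part (i) follows from \eqref{gain}. It gives $n-1+\alpha_K(p)\le n-p$, while Lemma \ref{suff} with $t=n-p$ gives $n-1+\alpha_K(p)\le b(n-p)$. This is the upper bound in (ii). Since bounded mappings satisfy \eqref{c1}, the lower bound follows from Lemma \ref{tubes}.

For (iii), increase $K_0$ if necessary and apply Lemma \ref{cesaro} with $\eps=C/K$. Together with $\alpha_K(p)\ge-1$, it gives
$$\alpha_K(p)\ge p\log_4(\tfrac12-C/K)\ge-p/2-C'p/K.$$
This suffices if $2-p\ge1/K$. Otherwise $p>1$, and $\alpha_K(p)\ge-1\ge-p/2-p(2-p)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bdry}]
Here $0<\beta\le n-1$. Suppose that \eqref{c1} holds, and normalize so that $f(0)=0$. Lemma \ref{level} with $s=\beta$, formula \eqref{cav} and the finiteness of $\HH^\beta_\infty(\Sn)$ give \eqref{c5} for $f^*$. This in turn implies \eqref{c5} for the radial limits, since $|f(\omega)|\le f^*(\omega)$.

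Conversely, suppose that \eqref{c5} holds for the radial limits, and normalize so that $f$ omits $0$. If $h(\lambda)>0$, choose $x$ with $\delta(x)=h(\lambda)/2$ and $|f(x)|>\lambda$. By Lemma \ref{shadow} with a large $\Lambda=\Lambda(n,K)$, we have $|f(\omega)|>\lambda/\Lambda$ on at least half of $\Delta_x$. Hence \eqref{content} gives
$$h(\lambda)^\beta\lesssim\HH^\beta_\infty(\{\omega\in\Sn:|f(\omega)|>\lambda/\Lambda\}),$$
and \eqref{c1} follows from \eqref{cav}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG} K. Astala and F. W. Gehring, Quasiconformal analogues of theorems of Koebe and Hardy--Littlewood, Michigan Math. J. 32 (1985), 99--107.

\bibitem{AK} K. Astala and P. Koskela, $H^p$-theory for quasiconformal mappings, Pure Appl. Math. Q. 7 (2011), 19--50.

\bibitem{BGP} A. Baernstein II, D. Girela and J. \'A. Pel\'aez, Univalent functions, Hardy spaces and spaces of Dirichlet type, Illinois J. Math. 48 (2004), 837--859.

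\bibitem{BKL} S. Benedict, P. Koskela and X. Li, Weighted Hardy spaces of quasiconformal mappings, J. Geom. Anal. 32 (2022), Article 97; arXiv:1904.00519.

\bibitem{Bo} B. Bojarski, Remarks on Sobolev imbedding inequalities, in: Complex Analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a, Hausdorff dimension and quasiconformal mappings, J. London Math. Soc. (2) 6 (1973), 504--512.

\bibitem{GKLS} Z. Grochulska, P. Koskela, C. Li and T. Shen, Finite internal distance energy of quasiconformal mappings in weighted Hardy spaces, arXiv:2611.40156.

\bibitem{JM} P. W. Jones and N. G. Makarov, Density properties of harmonic measure, Ann. of Math. (2) 142 (1995), 427--455.

\bibitem{KK} A. Kauranen and P. Koskela, Boundary blow-up under Sobolev mappings, Anal. PDE 7 (2014), 1839--1850.

\bibitem{KLP} P. Koskela, C. Li and A. Pandey, Characterizations for quasiconformal weighted Bergman spaces, arXiv:2610.14267.

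\bibitem{KR} P. Koskela and S. Rohde, Hausdorff dimension and mean porosity, Math. Ann. 309 (1997), 593--609.

\bibitem{NU} T. Nieminen and I. Uriarte-Tuero, Quasiconformal mappings and singularity of boundary distortion, arXiv:0802.2356.

\bibitem{PR} F. P\'erez-Gonz\'alez and J. R\"atty\"a, Univalent functions in Hardy, Bergman, Bloch and related spaces, J. Anal. Math. 105 (2008), 125--148.

\bibitem{Ri} S. Rickman, Quasiregular Mappings, Springer, 1993.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, Introduction to Piecewise-Linear Topology, Springer, 1972.

\bibitem{SS} W. Smith and D. A. Stegenga, Exponential integrability of the quasi-hyperbolic metric on H\"older domains, Ann. Acad. Sci. Fenn. Ser. A I Math. 16 (1991), 345--360.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{V1} J. V\"ais\"al\"a, Lectures on $n$-Dimensional Quasiconformal Mappings, Lecture Notes in Math. 229, Springer, 1971.

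\bibitem{V2} J. V\"ais\"al\"a, Quasiconformal maps and positive boundary measure, Analysis 9 (1989), 205--216.

\bibitem{Z} M. Zinsmeister, A distortion theorem for quasiconformal mappings, Bull. Soc. Math. France 114 (1986), 123--133.

\end{thebibliography}

\end{document}
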